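\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Higher genus maximal surfaces with two embedded ends in the Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct complete maximal surfaces with singularities in Lorentz-Minkowski 3-space which have exactly two ends, both embedded. In every genus $p\ge1$ we obtain at least $\lceil p/2\rceil$ noncongruent examples.
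\end{abstract}

\section*{Introduction}
In 1983, R. Schoen proved that the catenoid is the only connected complete minimal surface in $\R^3$ of finite total curvature with two ends, both embedded \cite{Sc}. So a two-ended minimal surface of positive genus has an end of higher multiplicity. The least total curvature compatible with this restriction was attained in genus one and in even genus by S. Fujimori and T. Shoda \cite{FS}, and recently in every genus \cite{A}.

Spacelike surfaces of zero mean curvature in Lorentz-Minkowski 3-space $\L^3$, called maximal surfaces, are also described by holomorphic data \cite{Ko}. Apart from planes, none of them is both complete and regular \cite{C,CY}, so a global theory has to allow singularities. M. Umehara and K. Yamada introduced such a class, the maxfaces, and proved an Osserman-type inequality for it \cite{UY}. It says that the Gauss map of a complete maxface of genus $p$ with two ends has degree at least $p+1$, with equality exactly when both ends are embedded.

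In 2006, Y. W. Kim and S.-D. Yang found a maxface of genus one with two embedded ends \cite{KY}, so Schoen's theorem fails in $\L^3$. They also found two-ended maxfaces of every higher genus, and further ones were given in \cite{FRUYY} and \cite{FMP}. In all these families the ends are embedded only in genus one. Maxfaces of high genus with one nonembedded end were constructed in \cite{BBK}. Those with embedded ends obtained by opening nodes in \cite{CDKM} have at least three ends. To our knowledge, it has remained open whether a complete maxface of genus $p\ge2$ can have just two ends, both embedded.

In this paper we show that this happens in every genus, and in at least $\lceil p/2\rceil$ different ways. In particular, the Osserman-type inequality is sharp for two ends in every genus.

We follow the scheme by which S. Fujimori and S. Kaneda \cite{FK}, building on \cite{LM}, obtained nonorientable maxfaces of high genus. One works on a cyclic cover of the sphere and pulls the height differential back from the sphere, which settles the vertical periods in advance. An antiholomorphic involution turns the horizontal periods into real integrals between branch points, and these are made to vanish by studying their signs. In \cite{FK} one integral is left. Here $2p$ are left, and a mod 2 degree replaces the intermediate value theorem. We compute it by collapsing one interval at a time, an idea that goes back to the regeneration of M. Weber and M. Wolf \cite{WW}. The main difficulty is to exclude all other collisions of branch points.

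Section \ref{sec:pre} collects what we need about maxfaces and the degree. The surfaces are constructed in Section \ref{sec:exis}. Section \ref{sec:sym} describes their symmetries and shows that they are mutually noncongruent.

\section{Preliminaries}\label{sec:pre}
We write $\L^3$ for $\R^3$ with the metric $dx_1^2+dx_2^2-dx_3^2$.

\begin{Def}[Maxfaces \cite{UY}]
A smooth map $f:M\to\L^3$ of a Riemann surface is a \emph{maxface} if $df$ vanishes nowhere and $f$ is a conformal spacelike immersion of zero mean curvature on an open dense set.
\end{Def}

\begin{Thm}[Weierstrass-type representation \cite{Ko,UY}]\label{th:wr}
Let $g$ be a nonconstant meromorphic function and $\eta$ a holomorphic $1$-form on $M$, and assume that $(1+|g|^2)^2|\eta|^2$ is a Riemannian metric. Put
\begin{equation}\label{eq:Phi}
\Phi=\bigl((1+g^2)\eta,\ i(1-g^2)\eta,\ 2g\eta\bigr).
\end{equation}
If $\Phi$ has no real periods, then $f=\Re\int\Phi:M\to\L^3$ is a maxface. Its induced metric is $ds^2=(1-|g|^2)^2|\eta|^2$, and it is singular where $|g|=1$.
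\end{Thm}

\begin{Rem}
The coordinates of $f$ satisfy
\begin{equation}\label{eq:period}
d(x_1+ix_2)=g^2\eta+\bar\eta,\qquad dx_3=2\Re(g\eta).
\end{equation}
The period problem asks that these two forms be exact.
\end{Rem}

\begin{Def}[\cite{UY}]
A maxface is \emph{complete} if $ds^2$ agrees with a complete Riemannian metric outside a compact set.
\end{Def}

\begin{Prop}[Osserman-type inequality {\cite[Section 4]{UY}}]\label{pr:oss}
Let $f:M\to\L^3$ be a complete maxface. Then $M$ is a compact Riemann surface of some genus $p$ with $n$ points removed, $g$ and $\eta$ extend meromorphically to these points, and
\[
\deg g\ge p+n-1 .
\]
Equality holds if and only if every end is embedded.
\end{Prop}

A continuous map $F$ from a $d$-manifold to $\R^d$ with compact zero set has a degree $\deg_2F\in\Z/2\Z$. It is the parity of the number of zeros of a generic smooth approximation near that set. It is unchanged by homotopies whose zero set is compact, and $F$ has a zero if $\deg_2F=1$.

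\begin{Lem}\label{lem:cob}
Let $N$ be a $d$-manifold with boundary, and let $G:N\to\R^{d-1}$ and $\lambda:N\to\R$ be continuous. Suppose that $Z=\{G=0,\ \lambda\ge0\}$ is compact and that $\lambda>0$ on $Z\cap\partial N$. Then
\[
\deg_2\bigl((G,\lambda)|_{N\setminus\partial N}\bigr)=\deg_2\bigl(G|_{\partial N\cap\{\lambda>0\}}\bigr).
\]
\end{Lem}

\begin{proof}
Take a relatively compact open neighborhood $V$ of $Z$. On the frontier of $V$ the function $\max(|G|,-\lambda)$ has a positive minimum, and so has $\max(|G|,|\lambda|)$ on $\overline V\cap\partial N$. Replace $G$ and $\lambda$ by generic smooth maps whose distance from them is smaller than half of these minima. Then $\{G=0,\ \lambda\ge0\}\cap V$ is a compact $1$-manifold. Its boundary consists of the points counted by the two degrees, and it has an even number of elements.
\end{proof}

\section{Existence}\label{sec:exis}
Let $p\ge1$. By a \emph{pattern} we mean a cyclic sequence $\sigma=(\sigma_1,\dots,\sigma_{2p})$ of signs $\pm1$ with sum $2$ in which no two minus signs are adjacent. Exactly two adjacent pairs are then equal to $(+,+)$. Cutting $\sigma$ there leaves two alternating strings of lengths $2m_1+1$ and $2m_2+1$, where $m_1+m_2=p-1$. Up to rotation and reflection, there are thus $\lceil p/2\rceil$ patterns.

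Given $\theta_1<\dots<\theta_{2p}<\theta_{2p+1}=\theta_1+2\pi$ and $c\in\R$, put
\begin{equation}\label{eq:W}
W(z)=-\frac{e^{2c}\,e^{-i\sum\sigma_j\theta_j/2}}{z}\prod_{j=1}^{2p}(z-e^{i\theta_j})^{\sigma_j}.
\end{equation}
Let $\overline M$ be the compact Riemann surface $w^2=W(z)$. It is branched over $0$, $\infty$ and the $2p$ points $e^{i\theta_j}$, so it has genus $p$. Let $M$ be $\overline M$ without the two points over $0$ and $\infty$, and define
\begin{equation}\label{eq:wd}
g=w,\qquad \eta=\frac{dz}{zw}.
\end{equation}
Table \ref{tab:data} shows that $(1+|g|^2)^2|\eta|^2$ is a Riemannian metric on $M$ and that $\deg g=p+1$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$z$&$0$&$e^{i\theta_j}$, $\sigma_j=1$&$e^{i\theta_j}$, $\sigma_j=-1$&$\infty$\\ \hline
$g$&$\infty^1$&$0^1$&$\infty^1$&$\infty^1$\\
$\eta$&&&$0^2$&\\
$g^2\eta$&$\infty^2$&$0^2$&&$\infty^2$
\end{tabular}
\caption{The divisors of the Weierstrass data}\label{tab:data}
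\end{table}

\begin{Rem}
For $p=1$ and $\theta_2-\theta_1=\pi$, the function $g^2$ is a constant multiple of $(z^2-1)/z$ after a rotation of $z$. These are the data of the torus of Kim and Yang \cite{KY}.
\end{Rem}

\begin{Thm}[Existence]\label{th:ex}
For every $p\ge1$ and every pattern $\sigma$ of length $2p$, there are $\theta_1,\dots,\theta_{2p}$ and $c$ such that the data $(\ref{eq:wd})$ define a complete maxface
\[
f=\Re\int\Phi:M\to\L^3
\]
of genus $p$ with exactly two ends, both embedded.
\end{Thm}

We first reduce the period problem to real equations. On the unit circle,
\[
W(e^{i\theta})=e^{2c}\prod_j\Bigl(2\sin\frac{\theta-\theta_j}{2}\Bigr)^{\sigma_j}
\]
is real. Hence $(z,w)\mapsto(1/\bar z,\bar w)$ is an antiholomorphic involution of $M$. Write
\begin{equation}\label{eq:psi}
\psi(\theta)=\log|g|=c+\frac12\sum_j\sigma_j\log|e^{i\theta}-e^{i\theta_j}| .
\end{equation}
The intervals $I=[\theta_j,\theta_{j+1}]$ will be called \emph{arcs}. An arc is \emph{positive} if both of its endpoints have the sign $+$, and \emph{mixed} if their signs differ. For each arc put
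\[
P_I=\int_I\sinh\psi\,d\theta .
\]

\begin{Lem}\label{lem:red}
If $P_I=0$ for all $2p$ arcs, then $f$ is well-defined and complete, and its two ends are embedded.
\end{Lem}

\begin{proof}
Since $g\eta=dz/z$, the coordinate $x_3=2\log|z|$ is single-valued. The surface $M$ deformation retracts onto the graph $\Gamma=\{|z|=1\}$, which has two edges over each arc. On an edge we have $g=\epsilon e^{\psi}$ with a constant $\epsilon\in\{\pm1,\pm i\}$, and so
\begin{equation}\label{eq:edge}
g^2\eta+\bar\eta=2i\epsilon\sinh\psi\,d\theta .
\end{equation}
Thus this form has integral zero along every edge, and it is exact on $M$.

At each end $g$ has a pole, $\eta$ is holomorphic and $g^2\eta$ has a double pole. So the singular set is compact and $ds^2$ is complete at the ends. As $\deg g=p+1$, the ends are embedded by Proposition \ref{pr:oss}.
\end{proof}

The numbers $P_I$ depend only on $c$ and on the lengths of the arcs. These parameters range over an open convex set $U_\sigma$ of dimension $2p$, and we have to find a zero of the continuous map
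\[
F_\sigma=(P_I)_I:U_\sigma\to\R^{2p}.
\]
We need two facts about functions of the form (\ref{eq:psi}).

\begin{Lem}\label{lem:zeros}
Let $\psi$ be given by $(\ref{eq:psi})$ for any distinct points and any signs with sum $2$. Suppose that $\psi>0$ somewhere on each positive arc. Then $\psi$ has exactly one zero on each mixed arc, exactly two on each positive arc, and no others. All of them are simple. In particular, $\{\psi>0\}$ meets each arc in an interval.
\end{Lem}

\begin{proof}
Let $n_+$ be the number of plus signs, which is the degree of $W$. The zeros of $\psi$ solve $W^2=1$, so there are at most $2n_+$ of them, counted with multiplicity. Now $\psi$ tends to $-\infty$ at the plus points and to $+\infty$ at the minus points. This gives one zero on each mixed arc and two on each positive arc, which makes $2n_+$ in all.
\end{proof}

The second fact concerns the limits that appear when points collide. Part (ii) is a relative of Schoen's theorem, and its proof is the monotonicity formula for minimal surfaces in another form.

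\begin{Lem}\label{lem:line}
Let $t_1<\dots<t_{2l}$ be real numbers with signs $\tau_j=\pm1$, and let $a\in\R$. Put
\[
\varphi(t)=a+\frac12\sum_j\tau_j\log|t-t_j|,\qquad Q_j=\int_{t_j}^{t_{j+1}}\sinh\varphi\,dt .
\]
\begin{itemize}
\item[\rm(i)] If the signs alternate and $Q_j\le0$ for all odd $j$, then $a\le0$.
\item[\rm(ii)] Let the signs be $(-,+)$ repeated $m$ times followed by $(+,-)$ repeated $l-m$ times, where $1\le m<l$. If $Q_j\le0$ for all $j\ne2m$, then $\sum_{j\ \mathrm{even}}Q_j<0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $E$ be the union of the intervals $[t_j,t_{j+1}]$ with $j$ odd, and let $R(\zeta)=\prod_{j\ \mathrm{odd}}(\zeta-t_j)/(\zeta-t_{j+1})$. The functions $R^{\pm1/2}=1\pm|E|/(2\zeta)+O(\zeta^{-2})$ are holomorphic outside $E$. Their boundary values on $E$ from above are $\mp i|R|^{\pm1/2}$. The residue theorem gives $\int_E|R|^{\pm1/2}dt=\pi|E|/2$. Therefore
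\[
\sum_{j\ \mathrm{odd}}Q_j=\frac{\pi}{2}|E|\sinh a ,
\]
and (i) follows.

(ii) Suppose that $\sum_{j\ \mathrm{even}}Q_j\ge0$. For $\zeta=t+is$ with $s\ge0$, let $h=e^a\prod(\zeta-t_j)^{\tau_j/2}$ with principal branches, and
\[
X=(X_1,X_2,X_3)=\Re\int\Bigl(\frac{h-h^{-1}}2,\ \frac{h+h^{-1}}{2i},\ 1\Bigr)d\zeta .
\]
This is a conformal harmonic map into Euclidean $\R^3$ with $|X_t|=|X_s|=\cosh\log|h|$. It is continuous up to the real axis, and $X_3=t$ up to a constant.

On the two unbounded intervals of the real axis, and on $(t_j,t_{j+1})$ for even $j$, we have $h=e^\varphi$. There
\[
X_t=(\sinh\varphi,0,1),\qquad X_s=(0,\cosh\varphi,0).
\]
For odd $j$ we have $h=\pm ie^\varphi$, with the upper sign if $j<2m$ and the lower sign if $j>2m$. There
\[
X_t=(0,\pm\sinh\varphi,1),\qquad X_s=(\mp\cosh\varphi,0,0).
\]
Let $b_j$ be the constant value of $X_1$ on the $j$-th interval, for $j$ odd. The hypotheses give
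\[
b_{2m-1}\le\dots\le b_3\le b_1\le b_{2l-1}\le\dots\le b_{2m+3}\le b_{2m+1}.
\]
On $(t_{2m},t_{2m+1})$ the function $X_1$ passes from $b_{2m-1}$ to $b_{2m+1}$, and it is decreasing near both endpoints. So it takes the value $b_1$ at an interior point $t_0$. Put $X^0=X(t_0)$. Since $Q_j\le0$ for odd $j$, we have $X_2\ge X_2^0$ on every interval where $h=e^\varphi$. Altogether,
\[
(X-X^0)\cdot X_s\ge0\qquad\text{on }\R\setminus\{t_1,\dots,t_{2l}\}.
\]

The function $\log|X-X^0|$ is subharmonic in the upper half-plane, because $X$ is conformal and harmonic. By the last inequality, its even extension to $\C$ is subharmonic away from the $t_j$. Subtract $\log|\zeta-t_0|$. The difference is subharmonic outside a finite set and bounded above, since $X$ is smooth at $t_0$ and grows linearly. Hence it is constant, that is, $|X-X^0|^2=C|\zeta-t_0|^2$. Taking the Laplacian shows that $\cosh\log|h|$ is constant, which is false.
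\end{proof}

We now prepare the induction on $p$. If $p\ge2$, there are three consecutive arcs $A$, $B$, $A'$ whose endpoints have the signs $(+,-)$, $(-,+)$, $(+,+)$. Deleting the two endpoints of $B$ leaves a pattern $\sigma'$ of length $2p-2$. Let $N$ be the manifold with boundary obtained from $U_\sigma$ by allowing $|B|=0$. A point of $\partial N$ is a pair $(y,x)$, where $y\in U_{\sigma'}$ and $x$ is an interior point of the positive arc $A\cup A'$ of $y$. Put
\[
G=\Bigl((P_I)_{I\ne A,B,A'},\ P_A+P_{A'},\ \frac{P_B}{|B|}\Bigr),\qquad\lambda=P_{A'} .
\]
Locally on $N$, the functions $e^{\pm\psi}$ are bounded by $C\sum_j|\theta-\theta_j|^{-1/2}$. So each $P_I$ extends continuously to $N$. Let $\psi_y$ denote the function (\ref{eq:psi}) of $y$. When $B$ shrinks to $x$ and is rescaled to $[0,1]$, the restriction of $\psi$ to $B$ tends to $\psi_y(x)+\frac12\log((1-t)/t)$. Hence $G$ is continuous on $N$, and
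\begin{equation}\label{eq:face}
G(y,x)=\Bigl(F_{\sigma'}(y),\ \frac\pi2\sinh\psi_y(x)\Bigr)\qquad\text{on }\partial N .
\end{equation}

\begin{Lem}\label{lem:cpt}
Every sequence in $U_\sigma$ with $G=0$ and $\lambda\ge0$ has a subsequence that converges in $N$.
\end{Lem}

\begin{proof}
Along the sequence,
\begin{equation}\label{eq:rel}
P_I=0\quad(I\ne A,A'),\qquad -P_A=P_{A'}\ge0 .
\end{equation}
We omit the index of the sequence. We pass to a subsequence along which each of the finitely many quantities below has a limit, possibly infinite. In this proof $|\theta-\theta'|$ means $|e^{i\theta}-e^{i\theta'}|$.

\medskip
\emph{Step 1: Clusters.}
A \emph{block} is a string of consecutive points $\theta_j$. The arcs joining them are its \emph{inner} arcs, and its \emph{charge} $q$ is the sum of its signs. As no two minus signs are adjacent,
\[
q=\tfrac12(\text{first sign}+\text{last sign})+\#\{\text{positive inner arcs}\}.
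\]
So a block with a positive inner arc has $q\ge0$. A block with $q=0$ is called \emph{neutral}. Its signs either alternate or are as in Lemma \ref{lem:line}(ii).

Call the whole configuration the \emph{root}, and give it the size $d=1$. Its \emph{principal} arcs are those whose length does not tend to $0$. Removing them divides the points into blocks, the \emph{children} of the root. A child with at least two points is a \emph{cluster}. The size $d_K$ of a cluster $K$ is the total length of its inner arcs. Those inner arcs whose length is not $o(d_K)$ are its principal arcs, and removing them gives the children of $K$. Repeating this, we obtain a finite tree.

For a cluster $K$ with first point $\theta_K$, let $\widetilde K$ be the $d_K$-neighborhood of its inner arcs, and define its \emph{level} by
\[
\ell(K)=c+\frac{q(K)}2\log d_K+\frac12\sum_{\theta_j\notin K}\sigma_j\log|\theta_K-\theta_j| .
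\]
For the root, let $\widetilde K$ be the circle and $\ell(K)=c$. In both cases,
\begin{equation}\label{eq:loc}
\psi=\ell(K)+\frac12\sum_{\theta_j\in K}\sigma_j\log\frac{|\theta-\theta_j|}{d_K}+o(1)\qquad\text{on }\widetilde K .
\end{equation}
If the cluster $K$ is a child of $L$, then $d_L/d_K\to\infty$ and
\begin{equation}\label{eq:lev}
\ell(L)=\ell(K)+\frac{q(K)}2\log\frac{d_L}{d_K}+O(1).
\end{equation}
Fix a small $\delta>0$. At a distance $\rho\in[d_K,\delta d_L]$ from $K$ we have $\psi=\ell(K)+\frac12q(K)\log(\rho/d_K)+O(1)$. On this \emph{collar} of $K$, therefore, $\psi$ lies between $\ell(K)$ and $\ell(L)$ up to a bounded error.

Finally, if all clusters below $K$ are neutral, then
\begin{equation}\label{eq:ui}
e^{\pm(\psi-\ell(K))}\le C\sum_{\theta_j\in K}\Bigl(\frac{d_K}{|\theta-\theta_j|}\Bigr)^{1/2}\qquad\text{on }\widetilde K .
\end{equation}
Indeed, a neutral child $K'$ contributes a bounded amount to (\ref{eq:loc}) outside $\widetilde K'$. On $\widetilde K'$ we use (\ref{eq:ui}) for $K'$ inductively, together with (\ref{eq:lev}).

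\medskip
\emph{Step 2: All clusters are neutral, and all levels are bounded.}
We show by induction from the bottom of the tree that each cluster $K$ is of one of three types.
\begin{itemize}
\item[$(0)$] $\ell(K)$ is bounded, and all clusters below $K$ are neutral.
\item[$(+)$] $\ell(K)\to+\infty$, $q(K)\ge0$, and $\int_{\widetilde K}e^{-\psi}=O(d_K)$.
\item[$(-)$] $\ell(K)\to-\infty$, $q(K)\le0$, $\int_{\widetilde K}e^{\psi}=O(d_K)$, and $A$ is a principal arc of $K$.
\end{itemize}
By (\ref{eq:ui}), a cluster of type $(0)$ satisfies both integral bounds. Let $L$ be a cluster or the root, and assume the claim for the clusters among its children.

Suppose that $\ell(L)$ is bounded. By (\ref{eq:lev}), these clusters are of type $(0)$ and neutral. So $L$ is of type $(0)$.

Suppose that $\ell(L)\to+\infty$. By (\ref{eq:lev}), no child is of type $(-)$. So for each cluster $K$ among the children we have $\int_{\widetilde K}e^{-\psi}=O(d_K)$, and $\psi$ is bounded below on the collar of $K$. Using (\ref{eq:loc}) on the rest of $\widetilde L$, we get $\int_{\widetilde L}e^{-\psi}=O(d_L)$. On the middle third of a principal arc $I$ of $L$ we have $\psi=\ell(L)+O(1)$, and hence $P_I/d_L\to+\infty$. By (\ref{eq:rel}), $I=A'$. If $L$ is a cluster, it thus has a positive inner arc, so it is of type $(+)$. If $L$ is the root, then $P_A=-P_{A'}\to-\infty$, which contradicts the bound on $\int e^{-\psi}$.

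Suppose that $\ell(L)\to-\infty$. In the same way, $\int_{\widetilde L}e^{\psi}=O(d_L)$, the only principal arc of $L$ is $A$, and $L$ is not the root. So $L$ has two children. Neither is of type $(+)$, by (\ref{eq:lev}), or of type $(-)$, since $A$ is principal in $L$. By (\ref{eq:lev}), each is a single point or a cluster of negative charge. The second child begins with the minus endpoint of $A$, so its charge is at most $-1$. The first has charge at most $1$. Thus $L$ is of type $(-)$.

This completes the induction, and it shows that the root is of type $(0)$. So all clusters are neutral, and by (\ref{eq:lev}) each level $\ell(K)$ has a finite limit $a(K)$.

\medskip
\emph{Step 3: $a(K)\le0$ for every cluster $K$.}
If all children of $K$ are clusters, then they have the same limit level as $K$, and we conclude by induction from the bottom of the tree.

Otherwise, rescale $K$ to $[0,1]$. By (\ref{eq:loc}), $\psi$ tends to a function $\varphi$ as in Lemma \ref{lem:line} with $a=a(K)$. The points $t_j$ are the limits of those children that are single points. By (\ref{eq:ui}), $Q_j$ is the limit of the sum of $P_I/d_K$ over the principal arcs $I$ between the $j$-th and the $(j+1)$-st single point, while $P_I=o(d_K)$ for the other inner arcs.

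Number the inner arcs of $K$ from $1$. Each neutral child has an even number of points, so the principal arcs that contribute to $Q_j$ have numbers of the same parity as $j$. The arcs with odd numbers are mixed. Hence $Q_j\le0$ for odd $j$, by (\ref{eq:rel}). If the signs of the $t_j$ alternate, Lemma \ref{lem:line}(i) gives $a(K)\le0$.

Suppose that they do not alternate. Then $K$ has one positive inner arc $I_0$, whose number is even, and $K$ begins and ends with a minus sign. The single points to the left of $I_0$ carry the signs $(-,+)$ repeated $m\ge1$ times. Those to the right carry $(+,-)$ repeated at least once. So $Q_j\le0$ for $j\ne2m$.

If $A$ is an inner arc of $K$ with an even number, then it is not the last one, so $B$ is an inner arc. As $K$ ends with a minus sign, $A'$ is an inner arc too, and $A'=I_0$. By (\ref{eq:rel}), the sum of $P_I$ over all inner arcs with even numbers is therefore nonnegative, whether or not $A$ is among them. The arcs before the first single point or after the last one are mixed, so leaving them out does not decrease this sum. Hence $\sum_{j\ \mathrm{even}}Q_j\ge0$, which contradicts Lemma \ref{lem:line}(ii).

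\medskip
\emph{Step 4: Only $B$ can collapse.}
The function $\psi$ tends to a function $\psi_\infty$ of the form (\ref{eq:psi}), whose points are the limits of the single children of the root. By (\ref{eq:ui}), each $P_I$ tends to the integral of $\sinh\psi_\infty$ over the limit of $I$. By (\ref{eq:rel}), $\psi_\infty>0$ somewhere on the limit of every principal arc other than $A$. Every positive arc of $\psi_\infty$ contains such a limit, so Lemma \ref{lem:zeros} applies to $\psi_\infty$.

Suppose that some child $K$ of the root is a cluster other than the pair of endpoints of $B$. It converges to an interior point $x$ of an arc $J$ of $\psi_\infty$, and $\psi_\infty(x)=a(K)\le0$. We claim that $\psi_\infty>0$ somewhere in $J$ on each side of $x$. This contradicts Lemma \ref{lem:zeros}.

The two arcs adjacent to $K$ are principal. So the claim is clear unless one of them is $A$ and $\lim P_A<0$. In that case $\lim P_{A'}>0$, so $A'$ is principal too. Then $K$ cannot follow $A$, for it would be the pair of endpoints of $B$. So $K$ precedes $A$. If the minus endpoint of $A$ is a single child, then $\psi_\infty\to+\infty$ at the right end of $J$. If not, then $B$ collapses, and the limit of $A'$ lies in $J$ to the right of $x$. The claim holds in both cases.

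Thus $c$ converges, and every arc other than $B$ has a positive limit length.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:ex}$]
By Lemma \ref{lem:red}, it is enough to show that $F_\sigma$ has a compact zero set and that $\deg_2F_\sigma=1$. We use induction on $p$.

Let $p=1$, and let the two arcs have the lengths $2\beta$ and $2\pi-2\beta$. Measuring $\theta$ from the midpoint of the first arc, we have $e^{2\psi}=2e^{2c}(\cos\theta-\cos\beta)$ on it. So its period has the sign of $c-c(\beta)$, where
\[
e^{2c(\beta)}=\int_{-\beta}^{\beta}\frac{d\theta}{\sqrt{2\cos\theta-2\cos\beta}}\Bigm/\int_{-\beta}^{\beta}\sqrt{2\cos\theta-2\cos\beta}\,d\theta .
\]
The period of the second arc has the sign of $c-c(\pi-\beta)$. As $\beta\to0$, we have $e^{2c(\beta)}\sim2/\beta^2$ and $e^{2c(\pi-\beta)}=O(|\log\beta|)$. Hence $c(\beta)-c(\pi-\beta)$ tends to $+\infty$ as $\beta\to0$, and to $-\infty$ as $\beta\to\pi$. So the map $(c-c(\beta),\,c-c(\pi-\beta))$ has a compact zero set and degree $1$. The linear homotopy from this map to $F_\sigma$ does not change the zero set. This settles the case $p=1$.

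Let $p\ge2$, and put $Z=\{G=0,\ \lambda\ge0\}\subset N$. We first determine $Z\cap\partial N$ from (\ref{eq:face}). If $F_{\sigma'}(y)=0$, then Lemma \ref{lem:zeros} shows that $\psi_y$ has exactly two zeros $x_1(y)<x_2(y)$ on $A\cup A'$. They are simple, and $\psi_y$ is positive only between them. Since $P_A+P_{A'}=0$, we have
\[
\lambda(y,x_1(y))>0>\lambda(y,x_2(y)).
\]
So $Z\cap\partial N$ is the graph of $x_1$ over the zero set of $F_{\sigma'}$. It is compact by the induction hypothesis, and $\lambda>0$ on it. Together with Lemma \ref{lem:cpt}, this shows that $Z$ is compact.

The simple zero $x_1(y)$ persists for $y$ near the zero set of $F_{\sigma'}$. Near $Z\cap\partial N$, the function $\sinh\psi_y(x)$ has the sign of $x-x_1(y)$. Therefore
\[
\deg_2\bigl(G|_{\partial N\cap\{\lambda>0\}}\bigr)=\deg_2F_{\sigma'}=1 .
\]
On $U_\sigma$, the map $(G,\lambda)$ arises from $F_\sigma$ by dividing one component by $|B|$ and making an invertible linear change. So the zero set of $F_\sigma$ is the compact set $Z\cap\{\lambda=0\}$, and Lemma \ref{lem:cob} gives $\deg_2F_\sigma=1$.
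\end{proof}

\begin{Rem}
The proof shows that each pattern has at least one solution. We do not know whether it has only one.
\end{Rem}

\section{Symmetry}\label{sec:sym}
Let $f:M\to\L^3$ be a maxface given by Theorem \ref{th:ex}. By (\ref{eq:edge}), all the points of $M$ over the $e^{i\theta_j}$ have the same image, which we take as the origin. A \emph{congruence} from $f$ to another such maxface $f':M'\to\L^3$ is a diffeomorphism $S:M\to M'$ with $f'\circ S=T\circ f$ for some Lorentzian similarity $T$. The congruences from $f$ to itself form the group $\operatorname{Sym}(M)$.

\begin{Prop}\label{pr:sym}
The surface $f$ meets the $(x_1,x_2)$-plane in two segments which cross at right angles at the origin. The group $\operatorname{Sym}(M)$ contains the half-turns about the three coordinate axes and has order at most $16$. Surfaces whose patterns do not differ by a rotation or reflection are not congruent. In particular, there are at least $\lceil p/2\rceil$ noncongruent complete maxfaces of genus $p$ with two ends, both embedded.
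\end{Prop}

\begin{proof}
Since $x_3=2\log|z|$, the preimage of the plane is the graph $\Gamma$. By (\ref{eq:edge}), the edges where $W>0$ are mapped into the $x_2$-axis, and those where $W<0$ into the $x_1$-axis. The two edges over an arc start at the origin and have opposite images. This proves the first statement.

The maps $\kappa_1(z,w)=(z,-w)$ and $\kappa_2(z,w)=(1/\bar z,\bar w)$ fix the vertices of $\Gamma$ and satisfy
\[
\kappa_1^*\Phi=\operatorname{diag}(-1,-1,1)\,\Phi,\qquad
\kappa_2^*\Phi=\operatorname{diag}(-1,1,-1)\,\overline\Phi .
\]
So they generate a group of order $4$ which induces the three half-turns.

Let $S$ be a congruence from $f$ to $f'$. It is conformal or anticonformal, because it is so on the dense regular set. Hence it extends to the compact surfaces and takes ends to ends. The tangent planes at the ends tend to the horizontal plane, so the linear part of $T$ preserves that plane and the $x_3$-axis. It follows that $|g'\circ S|=|g|^{\pm1}$. The sign is $+$, since both Gauss maps have poles at the ends.

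It also follows that $\log|z'\circ S|$ is an affine function of $\log|z|$. The functions $z$ and $z'$ have order $\pm2$ at the ends, so the slope is $\pm1$. Thus $z'\circ S$ is a constant multiple of $z^{\pm1}$ or $\bar z^{\pm1}$. The zeros and poles of $g$ in $M$ correspond to those of $g'$, and they lie over the unit circle. So $S$ induces an isometry of the circle which carries the signed points of $f$ to those of $f'$. This proves the statements about noncongruence.

When $f'=f$, such an isometry is determined by the image of one oriented positive arc, so there are at most four. The symmetries that induce the identity on the circle are the four generated by $\kappa_1$ and $\kappa_2$. Hence $\operatorname{Sym}(M)$ has order at most $16$.
\end{proof}

\end{document}
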